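\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\res}[1]{{\downarrow}_{#1}}
\newcommand{\ind}[1]{{\uparrow}^{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Tensor Cubes and Simple Modules for Groups with\\ Abelian Sylow $2$-Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Craven showed that, in characteristic $2$, the simple modules of a finite group with abelian Sylow $2$-subgroups are algebraic. His proof depends on computer calculations for the Janko group $J_1$. We give a proof that can be checked by hand, in which these calculations are replaced by one decomposition of a tensor cube.

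\section{Introduction}

Following Alperin \cite{alp76}, call a module for a finite group \emph{algebraic} if its class in the Green ring is a root of a non-zero integer polynomial; equivalently, only finitely many indecomposable modules occur as summands of its tensor powers. Our purpose is to give a simpler proof of the following result.

\begin{thma}[Craven \cite{craven}]\label{main}
Let $K$ be any field of characteristic $2$. If the Sylow $2$-subgroups of the finite group $G$ are abelian, then all simple $KG$-modules are algebraic.
\end{thma}

Craven reduces the theorem to simple groups, and the hard case is $J_1$. For this group he takes the Green correspondents found by Landrock and Michler \cite{lm78} and decomposes a long sequence of tensor products in Magma, the largest of dimension $4032$, until no new summands appear. He remarks that no theoretical reason for the outcome is available. We know of no other proof.

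Our argument rests on tensor cubes. A self-dual module $M$ of even dimension satisfies
\[ M^{\otimes 3}\cong 2\cdot M\oplus X \]
for some $X$, and $M$ is algebraic if $X$ is. For modules of Loewy length two for the elementary abelian group of order $8$, we give a condition on a plane curve which forces $X$ to be a sum of permutation modules and tensor products of $2$-dimensional modules. The $56$- and $76$-dimensional simple modules for $J_1$ give a quartic and a sextic, and for both the condition takes a few lines to verify.

Of $J_1$ we use only some subgroups and its ordinary and Brauer characters, so neither a computer nor \cite{lm78} is needed. A duality argument also removes the two papers of Erdmann on Klein four defect groups that are used in \cite{craven}. We keep the remaining inputs of \cite{craven}: Walter's classification, Berger's theorem on soluble groups, and the known block structure of the Ree groups. The plan of Sections \ref{simple} and \ref{induction} is Craven's, although central extensions turn out to be unnecessary. The new argument is in Sections \ref{cubes} and \ref{j1}.

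Several of its ingredients have precedents. The summand $2\cdot M$ goes back to Auslander and Carlson \cite{ac}, and the cubic relation for $\SL_2(2^n)$ to Alperin \cite{alp79}. The differential in Section \ref{cubes} is that of the Bernstein--Gelfand--Gelfand correspondence \cite{bgg}. The polynomial $h$ appearing there is essentially a Steenrod square, whose bearing on Carlson's modules $L_\zeta$ was studied by Langer \cite{langer} and Yal\c c\i n \cite{yalcin}. The decomposition itself is analogous to the splitting of the threefold smash product of a mod $2$ Moore space \cite{wu}.

\section{Preliminaries}

Groups are finite, modules are finite-dimensional, $k$ is the algebraic closure of $\GF(2)$, and $n\cdot M$ is the direct sum of $n$ copies of $M$.

Direct sums, tensor products, summands, restriction, inflation and induction all preserve algebraicity \cite[Section II.5]{feit}. Hence a module over $k$ is algebraic if its restriction to some subgroup of odd index is, and an indecomposable module is algebraic exactly when its source is. We use these standard facts without comment.

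\begin{lem}\label{split}
If $M$ is a self-dual $kG$-module of even dimension, then $M^{\otimes3}\cong 2\cdot M\oplus X_M$ for some module $X_M$. If $X_M$ is algebraic then so is $M$.
\end{lem}
\begin{proof}
Inserting the identity element of $M\otimes M^*$ gives two maps $M\to M\otimes M^*\otimes M$, and contraction gives two maps back. The matrix of composites is $\left(\begin{smallmatrix}\dim M&1\\1&\dim M\end{smallmatrix}\right)$, which is invertible. If $X_M$ is a root of $P(x)$ then $M$ is a root of $P(x^3-2x)$.
\end{proof}

Write $V^F$ for the Frobenius twist of $V$. The first application is well known.

\begin{lem}[Alperin \cite{alp79}]\label{sl2}
For $n\geq2$, the simple $k\SL_2(2^n)$-modules are algebraic. Any $2$-dimensional module $V$ over $k$ for a $2$-group is algebraic, and $X_V\cong V\otimes V^F$.
\end{lem}
\begin{proof}
Let $V_i$, for $i\in\mathbb Z/n$, be the successive Frobenius twists of the natural module. By Steinberg's theorem the simple modules are the tensor products of distinct $V_i$. The module $X_{V_i}$ has the Brauer character of the simple module $V_i\otimes V_{i+1}$, so $V_i^3=2V_i+V_iV_{i+1}$ in the Green ring. This relation lowers degree, so the subring generated by the $V_i$ is spanned by the monomials with all exponents at most $2$. It therefore has finite rank, which proves the first claim. Finally, $V$ is the pullback of $V_0$ along a homomorphism to some $\SL_2(2^n)$.
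\end{proof}

For the Klein four group, the indecomposable modules of odd dimension are the pairwise non-isomorphic modules $\Omega^n(k)$, $n\in\mathbb Z$. An indecomposable module $Y$ of even dimension greater than $2$ satisfies $Y\otimes Y\cong 2\cdot Y\oplus(\text{projective})$, and so is algebraic. Both facts are in \cite{conlon}.

\begin{lem}\label{four}
Let $M$ be an indecomposable $kG$-module whose vertex is elementary abelian of order at most $4$. If $M^*\cong M^\alpha$ for some automorphism $\alpha$ of $G$, then $M$ is algebraic.
\end{lem}
\begin{proof}
Trivial and even-dimensional sources are algebraic by the above, so suppose that the vertex has order $4$ and the source is $\Omega^n(k)$. Every source of $M^\alpha$ is then $\Omega^n(k)$, while every source of $M^*$ is $\Omega^{-n}(k)$. Thus $n=0$.
\end{proof}

We quote three deeper theorems.

\begin{thm}[Berger \cite{berger}]\label{soluble}
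The simple $kG$-modules of a soluble group $G$ are algebraic.
\end{thm}

\begin{thm}[Walter \cite{walter}; see also \cite{bombieri}]\label{class}
Suppose that $G$ has abelian Sylow $2$-subgroups and no proper normal subgroup of odd index. Then $G/O_{2'}(G)$ is the direct product of an abelian $2$-group and simple groups from the list
\[ \SL_2(2^n)\ (n\geq2),\quad \PSL_2(q)\ (q\equiv\pm3\bmod 8,\ q>3),\quad {}^2G_2(3^{2n+1})\ (n\geq1),\quad J_1.\]
\end{thm}

The Schur multiplier of each group in this list has order at most $2$ \cite{atlas}.

\begin{thm}\label{ree}
Let $G={}^2G_2(3^{2n+1})$, whose Sylow $2$-subgroups are elementary abelian of order $8$.
\begin{enumerate}
\item \textup{(Landrock--Michler \cite{lm80}; see also \cite[Theorem 1.6]{kmn}.)} The simple modules in the principal block of $kG$ have the same sources as those in the principal block of ${}^2G_2(3)=\SL_2(8)\rtimes C_3$.
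\item \textup{(Ward \cite{ward}.)} The other $2$-blocks have defect at most $2$, and the ordinary characters in the blocks of defect $2$ are real.
\end{enumerate}
\end{thm}

\section{Simple Groups}\label{simple}

We go through the list in Theorem \ref{class}. Lemma \ref{sl2} covers $\SL_2(2^n)$. Simple modules in blocks of defect at most $1$ have trivial source, and need no further attention.

Let $G=\PSL_2(q)$ with $q\equiv\pm3\bmod8$, so that the Sylow $2$-subgroups are Klein four groups, and let $\alpha$ be conjugation by $\diag(-1,1)$. Then $\alpha$ sends each conjugacy class of $\SL_2(q)$ to its inverse. Indeed, a class of trace other than $\pm2$ is determined by its trace, and each remaining class contains, up to sign, an upper unitriangular matrix, which $\alpha$ inverts. Comparing Brauer characters gives $M^\alpha\cong M^*$ for every simple module $M$, and Lemma \ref{four} applies.

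For the Ree groups, note that the simple modules for $\SL_2(8)\rtimes C_3$ restrict semisimply to $\SL_2(8)$, and so are algebraic. Theorem \ref{ree}(i) now settles the principal block. By Theorem \ref{ree}(ii), the simple modules in blocks of defect $2$ are self-dual, and Lemma \ref{four} applies again.

The group $J_1$ is treated in Section \ref{j1}, independently of Section \ref{induction}. Together these cases give the following.

\begin{thm}\label{simplethm}
If $G$ is one of the simple groups in Theorem \ref{class}, then all simple $kG$-modules are algebraic.
\end{thm}

\section{The Induction}\label{induction}

\begin{proof}[Proof of Theorem \ref{main}]
Over an algebraic closure of $K$, a simple $KG$-module becomes a direct sum of scalar extensions of simple $kG$-modules. Extension of scalars is injective on Green rings, by the Noether--Deuring theorem, so we may take $K=k$.

Let $M$ be a simple $kG$-module, and use induction on $|G|$. The restriction of $M$ to a normal subgroup is semisimple, so we may assume that $G$ has no proper normal subgroup of odd index. Put $H=O_{2'}(G)$, so that $G/H$ is a direct product as in Theorem \ref{class}. We may also assume that $M$ is not induced from a proper subgroup. By Clifford's theorem, a simple summand of $M\res H$ is then $G$-stable.

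The Schur multiplier of $G/H$ is a $2$-group, so $H^2(G/H,k^\times)=1$. Hence this summand extends to a $kG$-module $V$, and $M\cong V\otimes W$ for a simple $k(G/H)$-module $W$. If $P$ is a Sylow $2$-subgroup of $G$, then $HP$ has odd index and is soluble by the odd order theorem. As $V\res{HP}$ is simple, $V$ is algebraic by Theorem \ref{soluble}. The module $W$ is a tensor product of simple modules for the direct factors of $G/H$, so is algebraic by Theorem \ref{simplethm}. Therefore $M$ is algebraic.
\end{proof}

\section{Tensor Cubes}\label{cubes}

Let $E$ be an elementary abelian $2$-group and $J$ the radical of $kE$. The \emph{rank variety} $\V(Y)$ of a $kE$-module $Y$ is the set of points of the projective space $\mathbb P(J/J^2)$ represented by elements $x\in J$ such that $Y$ is not free over $k[x]$. We need its basic properties \cite{car83,car84}. It is well defined and closed, and is empty exactly when $Y$ is projective. It satisfies $\V(Y\otimes Y')=\V(Y)\cap\V(Y')$, and it is connected if $Y$ is indecomposable.

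From now on $E=\gen{g_1,g_2,g_3}$ has order $8$. Put $x_i=g_i-1$, and let $t_1,t_2,t_3$ be the corresponding coordinates on the plane $\mathbb P(J/J^2)$. A point or line is \emph{rational} if it is defined over $\GF(2)$. We identify each involution $g$ with the rational point represented by $g-1$, and set
\[ Y(g)=\ker(g-1)/\im(g-1).\]
This is a module for $E/\gen g$, and is non-zero exactly when $g\in\V(Y)$. Since $k\gen g$-modules are sums of trivial and free modules, the natural map $Y(g)\otimes Y'(g)\to(Y\otimes Y')(g)$ is an isomorphism.

At an arbitrary point $p$ we use a finer invariant. Renumber so that $p=(1:p_2:p_3)$, set $t_1=1$, and let $R$ be the localization of $k[t_2,t_3]$ at $p$. The operator $d=\sum t_ix_i$ on $R\otimes Y$ has square zero, and we put $H_p(Y)=\ker d/\im d$. Then
\begin{equation}\label{support}
H_p(Y)=0\iff p\notin\V(Y).
\end{equation}
Indeed, if $Y$ has a basis $\{v_j,xv_j\}$ with $x=\sum p_ix_i$, then $\{v_j,dv_j\}$ is a basis of $R\otimes Y$, so $d$ is exact. Conversely, if $d$ is exact, the long exact sequence shows that it remains so on factoring out $t_2-p_2$ and then $t_3-p_3$.

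\begin{lem}\label{point}
Let $Y$ be an indecomposable $kE$-module with $\V(Y)=\{p\}$.
\begin{enumerate}
\item We have $\dim Y=4\dim H_p(Y)$.
\item If $\dim Y=4$ and $p$ is not rational, then $Y$ is a tensor product of two $2$-dimensional modules.
\end{enumerate}
\end{lem}
\begin{proof}
The line $t_1=0$ misses $p$, so $Y$ is free over $\Lambda=k\gen{g_2,g_3}$.

(i) Put $Y_0=x_2x_3Y$. It has dimension $\frac14\dim Y$, and $dY_0=0$ because $Y$ has no free $kE$-summand. With the differential $\delta=t_2x_2+t_3x_3$, the graded space $k[t_2,t_3]\otimes Y$ is the standard complex computing $H^*(\gen{g_2,g_3},Y)=Y_0$. So $\delta$ is exact on $(k[t_2,t_3]\otimes Y)/Y_0$. The same then holds for $d=x_1+\delta$: the leading term of a $d$-cycle has the form $\delta w$, and subtracting $dw$ lowers the degree. Hence the homology of $d$ on $k[t_2,t_3]\otimes Y$ has dimension $\dim Y_0$. By (\ref{support}) it is supported only at $p$, so it equals $H_p(Y)$.

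(ii) Identify $Y$ with $\Lambda$. The element $x=\sum p_ix_i$ acts as multiplication by an element of the radical of $\Lambda$. It does not act freely, so this element is $\gamma x_2x_3$ for some $\gamma\in k$, and $\gamma$ determines $Y$.

Let $\lambda,\mu\in k^3$ be a basis of the linear forms vanishing at $p$. Take the tensor product of the $2$-dimensional modules $k[\ep_1]/(\ep_1^2)$ and $k[\ep_2]/(\ep_2^2)$ on which $x_i$ acts as $\lambda_i\ep_1$ and $\mu_i\ep_2$. On this product $x_i$ acts as $\lambda_i\ep_1+\mu_i\ep_2+\lambda_i\mu_i\ep_1\ep_2$, so $x_2x_3$ acts as $(\lambda_2\mu_3+\lambda_3\mu_2)\ep_1\ep_2\neq0$. The product is therefore a module of the above form, with parameter
\[ \gamma=\frac{\sum p_i\lambda_i\mu_i}{\lambda_2\mu_3+\lambda_3\mu_2}.\]
As $p$ is not rational, it differs from $(1:\sqrt{p_2}:\sqrt{p_3})$, and we may choose $\lambda$ with $\sum p_i\lambda_i^2\neq0$. Adding multiples of $\lambda$ to $\mu$ now produces every value of $\gamma$.
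\end{proof}

Suppose that a $kE$-module $M$ is the vector space direct sum of subspaces $U$ and $U'$ of equal dimension, with $JU\subseteq U'$ and $JU'=0$. Let $S_i$ be the matrix of $x_i\colon U\to U'$, and put $S=\sum t_iS_i$. We call $f=\det S$ the \emph{determinant} of $M$. Its zero set is $\V(M)$.

\begin{prop}\label{criterion}
Let $M$ be a self-dual module of this form. Suppose that at each zero $p$ of $f$ one of the following holds:
\begin{enumerate}
\item the gradient of $f$ is non-zero, and the tangent line is not rational;
\item $p$ is an involution $g$, and $M(g)$ is the sum of two non-isomorphic faithful $2$-dimensional modules for $E/\gen g$.
\end{enumerate}
Then every indecomposable summand of $X=X_M$ is a permutation module or a tensor product of two $2$-dimensional modules. In particular, $M$ is algebraic.
\end{prop}
\begin{proof}
Put $f_i=\partial f/\partial t_i$ and $h=\sum t_if_i^2$. We first show that at a point $p$ satisfying (i),
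\begin{equation}\label{local}
H_p(X)\cong R/(f,h),\qquad \dim R/(f,h)\leq1.
\end{equation}
The gradient of $h$ is $(f_1^2,f_2^2,f_3^2)$. Since the tangent line is not rational, this is not proportional to $(f_1,f_2,f_3)$ at $p$. So if $h(p)=0$ then the curves $f=0$ and $h=0$ cross transversally at $p$. This gives the inequality, and shows that $h$ is non-zero in the discrete valuation ring $\cO=R/(f)$.

Since $f$ vanishes only to first order, $S(p)$ has corank $1$. Choose $R$-bases of $R\otimes U$ and $R\otimes U'$ in which $S=\diag(f,1,\dots,1)$. Jacobi's formula $f_i=\operatorname{tr}(\operatorname{adj}(S)S_i)$ shows that in these bases
\begin{equation}\label{jacobi}
(S_i)_{11}\equiv f_i\pmod f.
\end{equation}
Place $U$ in degree $0$ and $U'$ in degree $1$. Then $R\otimes M$ is the sum of a contractible complex and $D=(R\xrightarrow{f}R)$, so $H_p(M)\cong\cO$.

On $M^{\otimes3}$ the element $x_i$ acts as $(1+x_i)^{\otimes3}-1$. Thus $d=d_1+d_2+d_3$, where $d_j$ collects the terms acting on exactly $j$ tensor factors, and raises degree by $j$. We use the spectral sequence of the filtration by degree. The first differential $d_1$ is the usual one on the tensor cube of a complex, so its homology is that of $D^{\otimes3}$. Write
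\[ D^{\otimes3}=R[\ep_1,\ep_2,\ep_3]/(\ep_1^2,\ep_2^2,\ep_3^2),\qquad d_1=fe,\qquad e=\ep_1+\ep_2+\ep_3.\]
Multiplication by $e$ is split exact, so the homology in degrees $0,1,2,3$ is $0,\cO,\cO^2,\cO$. It is generated by $e$ in degree $1$ and by $\ep_1\ep_2\ep_3$ in degree $3$. The only further differential goes from degree $1$ to degree $3$, and is induced by $d_2$. By (\ref{jacobi}) it sends $e$ to
\[ h(\ep_1\ep_2+\ep_1\ep_3+\ep_2\ep_3)e=h\,\ep_1\ep_2\ep_3.\]
It is therefore injective, and we obtain an exact sequence
\[ 0\to\cO/(h)\to H_p(M^{\otimes3})\to\cO^2\to0.\]
The first term is the largest submodule of finite length in $H_p(M^{\otimes3})\cong\cO^2\oplus H_p(X)$, so it lies in $H_p(X)$. The quotient needs only two generators, so it is all of $H_p(X)$. This proves (\ref{local}).

Next we show that $X(g)$ is a free $k(E/\gen g)$-module for every involution $g$. It is zero if $f(g)\neq0$. If $g$ satisfies (i), then $M(g)$ is $2$-dimensional, and by (\ref{jacobi}) $x_i$ maps its first basis vector to $f_i(g)$ times the second. The tangent line contains no second rational point, so $E/\gen g$ acts faithfully. In both cases, then, $M(g)$ is a sum of pairwise non-isomorphic faithful $2$-dimensional modules. Such a module $V$ for a Klein four group is determined by its variety, which is a non-rational point of the projective line. Hence $V\otimes V^F$ is free, as is the tensor product of two different such modules. Lemma \ref{sl2} gives $M(g)^{\otimes3}\cong2\cdot M(g)\oplus(\text{free})$, and so $X(g)$ is free.

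Now $\V(X)\subseteq\V(M)$. By (\ref{support}) and (\ref{local}), each non-rational point of $\V(X)$ is a transversal intersection of $f=0$ and $h=0$, so $\V(X)$ is finite. A non-projective indecomposable summand $Y$ of $X$ thus has a single point $p$ as its variety. If $p$ is not rational, then $Y$ is a tensor product of two $2$-dimensional modules, by (\ref{local}) and Lemma \ref{point}. If $p$ is an involution $g$, then $Y(g)$ is a non-zero free $k(E/\gen g)$-module. The surjection $\ker(g-1)\to Y(g)$ and the injection $Y(g)\to Y/(g-1)Y$ therefore both split. This makes $Y(g)$ a summand of $Y$, so $Y\cong k(E/\gen g)$.

The last statement follows from Lemmas \ref{split} and \ref{sl2}.
\end{proof}

\section{The Group $J_1$}\label{j1}

Let $G=J_1$. The following facts come from the Atlas \cite{atlas} and the decomposition matrix \cite{fong}.

A Sylow $2$-subgroup $E$ is elementary abelian of order $8$. Its normalizer is $N=E\rtimes T$, where $T=\gen s\rtimes\gen r$ acts faithfully on $E$, and $s$ and $r$ have orders $7$ and $3$. The centralizer of an involution is $C_2\times A_5$. There is a Frobenius subgroup $C_{11}\rtimes C_{10}$, and a subgroup $L\cong\PSL_2(11)$ of index $266$.

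All characters of $G$ are real, so all simple $kG$-modules are self-dual. The non-principal blocks have defect at most $1$. The simple modules in the principal block have dimensions $1$, $20$, $56$, $56$ and $76$, and we need these Brauer character values:
\[\begin{array}{c|ccccc}
\text{element order}&1&3&5&7&11\\ \hline
\varphi_{20}&20&2&0&-1&-2\\
\varphi_{56}&56&-1&(-3\pm\sqrt5)/2&0&1
\end{array}\]
The permutation character on $G/L$ has principal block part $1+\chi$, where $\chi$ reduces to $1+\varphi_{76}$. The permutation character on $G/N$ has principal block part $1+\Phi_{20}$, where $\Phi_{20}$ is the projective indecomposable character belonging to $\varphi_{20}$.

We take the non-trivial simple modules $M$ of the principal block in turn.

\subsection*{Dimension 20}

An element of order $11$ has no non-zero fixed vector on $M$, so an involution inverting it permutes its eigenspaces freely. Thus $M$ is free over every subgroup of order $2$. The Brauer character of $M\res L$ is twice the irreducible one of degree $10$, which lies in a block of defect $1$. So the restriction of $M$ to a Klein four subgroup of $L$ is a permutation module, and by the previous remark it is free.

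It follows that $\V(M\res E)$ misses a line, and so is finite. By Lemma \ref{point}(i), each non-projective indecomposable summand of $M\res E$ has dimension divisible by $4$. There are between one and five such summands, so $s$ fixes their varieties. But $s$ fixes just three points of the plane; these are not rational, and $r$ permutes them cyclically. Each summand therefore has three distinct conjugates in $M\res E$, and so has dimension $4$. By Lemmas \ref{point}(ii) and \ref{sl2}, $M$ is algebraic.

\subsection*{Dimension 76}

If a group acts on a set $\Delta$ of even size, the \emph{heart} of $k\Delta$ is the kernel of the augmentation, modulo the sum $\mathbf 1$ of all points. It is self-dual. For $\Delta=G/L$, the principal block component of the heart is $M$, so it is enough to show that the heart is algebraic as a $kE$-module.

The group $E$ fixes no point of $\Delta$. A Klein four subgroup $Q$ of $L$ fixes $|N_G(Q):N_L(Q)|=24/12=2$ points, and hence so does each of the seven Klein four subgroups of $E$. Let $\Delta_0$ be the union of the resulting seven $E$-orbits of length $2$. Its complement $\Delta_1$ consists of orbits of length $4$ or $8$, so there is an $E$-map $\Delta_1\to\Delta_0$ with fibres of even size. Let $\pi\colon k\Delta_1\to k\Delta_0$ be its linear extension and $\pi^*$ the transpose. The automorphism
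\[ (u,v)\mapsto\bigl(u+\pi v,\ v+\pi^*(u+\pi v)\bigr)\]
of $k\Delta_0\oplus k\Delta_1$ sends $(\mathbf1,\mathbf1)$ to $(\mathbf1,0)$, and carries the augmentation to that of the first summand. So the heart of $k\Delta$ is isomorphic to $A\oplus k\Delta_1$, where $A$ is the heart of $k\Delta_0$.

We apply Proposition \ref{criterion} to $A$. Index the orbits in $\Delta_0$ by the seven non-zero linear forms $\ell$ in $t_1,t_2,t_3$ over $\GF(2)$. Taking a point and the orbit sum as a basis for each orbit, we find that
\[ U=\Bigl\{(u_\ell)\in k^7:\sum u_\ell=0\Bigr\},\qquad U'=k^7/\gen{(1,\dots,1)},\qquad S(u_\ell)=(\ell u_\ell).\]
The determinant is the sextic
\[ f=\sum_\ell\prod_{\ell'\neq\ell}\ell'=\Bigl(\prod_\ell\ell\Bigr)\sum_\ell\frac1\ell.\]
A non-rational point lies on at most one rational line, and if it lies on one then $f$ does not vanish there. So a non-rational zero of $f$ lies on no rational line. At such a point
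\[ \frac{\partial}{\partial t_1}\sum_\ell\frac1\ell=\Bigl(\sum_{\ell(g_1)=1}\frac1\ell\Bigr)^2=\left(\frac{t_2t_3(t_2+t_3)}{t_1(t_1+t_2)(t_1+t_3)(t_1+t_2+t_3)}\right)^2\neq0,\]
and condition (i) holds.

For an involution $g$, the module $A(g)=\ker S(g)\oplus\operatorname{coker}S(g)$ has the same description as $A$, using only the three forms $a$, $b$, $a+b$ that vanish at $g$. It has dimension $4$ and determinant $a^2+ab+b^2$, so its variety consists of two non-rational points. It therefore splits as in condition (ii). Thus $A$ is algebraic, and so is $M$.

\subsection*{Dimension 56}

Let $\omega$ be a primitive cube root of unity. The simple $kN$-modules are those of $T$: the trivial module, the $1$-dimensional modules $k_\omega$ and $k_{\bar\omega}$ on which $r$ acts as $\omega$ and $\bar\omega=\omega^2$, and the $3$-dimensional modules $W=J/J^2$ and $W^*$. The projective cover of such a module $I$ is $\mathcal P(I)=I\res T\ind N$.

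\begin{lem}\label{green}
We have $M\res N\cong B\oplus\mathcal P(W)\oplus\mathcal P(W^*)$, where $B$ is self-dual, indecomposable and non-projective, with composition factors $k_\omega$, $k_{\bar\omega}$, $W$ and $W^*$.
\end{lem}
\begin{proof}
The principal block component of $k(G/N)$ is the sum of $k$ and a trivial source module with character $\Phi_{20}$. This character vanishes on involutions, so the latter module is projective, and is the projective cover of the $20$-dimensional simple module. By Frobenius reciprocity, $N$ fixes no non-zero vector of $M$.

Let $g\in E$ be the involution centralized by $r$, and put $C=C_G(g)=\gen g\times A_5$. The projective simple $kA_5$-module $\St$, of dimension $4$, occurs in $M\res{A_5}$ with multiplicity $(224-20+36)/60=4$. It lies in a non-principal block of $C$ with defect group $\gen g$. By Nagao's theorem and Brauer's third main theorem (see \cite{feit}), no summand of $M\res C$ in a non-principal block has a vertex containing $g$. Hence the projective module $k\gen g\otimes\St$ is a summand of $M\res C$. Its restriction to $E\gen r=\gen g\times A_4$ is the permutation module on the cosets of $\gen r$.

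Writing $\sigma$ for the sum of the elements of $E$, we deduce that $r$ fixes a non-zero vector of $\sigma M$. Since $T$ fixes none, $\sigma M$ contains $W$ or $W^*$. So $M$ has a $3$-dimensional simple $kT$-submodule $I$ with $\sigma I\neq0$. The map $I\ind N\to M$ is injective on the socle, and therefore is a split injection. By self-duality both $\mathcal P(W)$ and $\mathcal P(W^*)$ split off, and the complement $B$ is self-dual.

The Brauer character of $B$ takes the values $8$, $-1$, $1$ at $1$, $r$, $s$. This gives its composition factors, and shows that it has no projective summand. An indecomposable $kN$-module with vertex of order $2$ or $4$ has dimension at least $14$, since its restriction to $E$ has an even-dimensional summand for each of the seven conjugates of the vertex. So every indecomposable summand of $B$ has vertex $E$, and by the Green correspondence there is only one.
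\end{proof}

These properties determine the action on $B$. For a primitive seventh root of unity $\zeta$, say that a vector has \emph{weight} $i\in\mathbb Z/7$ if $s$ multiplies it by $\zeta^i$. Choosing $\zeta$ and $r$ suitably, we can lift a basis of $W$ to elements $y_1,y_2,y_4$ of $J$, where $y_i$ has weight $i$ and $ry_ir^{-1}=y_{2i}$. The weights of $W^*$ are $-1,-2,-4$.

As a $kT$-module, $B$ is the sum of its four composition factors. Draw an arrow $I\to I'$ between two of them if some $y_iI$ has a non-zero component in $I'$. Every $kN$-submodule is a sum of some of the four, so there are no loops or oriented cycles. The graph is connected because $B$ is indecomposable, and self-duality shows that $I\to I'$ exactly when $I'^*\to I^*$.

By weights, the only possible arrows at a $1$-dimensional factor $I$ are $I\to W$ and $W^*\to I$. They cannot both occur. For let $w\in W^*$ have weight $-1$. As there are no loops, weights give $y_4w=0$ and $y_1y_2w=0$. Also $y_1^2=0$, so $y_1w$ is fixed by $E$. If $W^*\to I$, then $y_1w$ has a non-zero component in $I$, and so $E$ acts trivially on $I$.

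After interchanging $\omega$ and $\bar\omega$ if necessary, the arrows are therefore $k_\omega\to W$, $W^*\to k_{\bar\omega}$, and one between $W$ and $W^*$. If this were $W\to W^*$, then $B$ would be a cyclic $kE$-module of dimension $8$, hence projective. So it is $W^*\to W$, and $B$ has the form required in Proposition \ref{criterion}, with $U=k_\omega\oplus W^*$ and $U'=k_{\bar\omega}\oplus W$.

Let $v$ span $k_\omega$ and put $w_i=y_iv$. Let $w_i'\in W^*$ be the vector of weight $-i$ with $y_{2i}w'_i=w_i$, and put $v'=y_1w_1'$. Then $rw_i=\omega w_{2i}$ and $rw'_i=\omega w'_{2i}$, whence $y_2w_2'=\omega v'$ and $y_4w_4'=\omega^2v'$. In the bases $v,w_1',w_2',w_4'$ and $v',w_1,w_2,w_4$, the element $ay_1+by_2+cy_4$ has matrix and determinant
\[ \begin{pmatrix}0&a&\omega b&\omega^2c\\ a&b&0&0\\ b&0&c&0\\ c&0&0&a\end{pmatrix},\qquad f=a^3c+\omega b^3a+\omega^2c^3b.\]

This quartic is smooth. Indeed, $f+a\,\partial f/\partial a=\omega^2c^3b$, and similarly for $b$ and $c$, so a singular point would have two zero coordinates; and at those three points the gradient is non-zero. The curve is $T$-stable and contains the involution $g=(1:1:1)$ centralized by $r$, so it contains all seven rational points. A rational line thus meets it in three rational points, and by B\'ezout's theorem cannot be tangent anywhere else. The tangent at $g$ is fixed by $r$, whereas $r$ permutes the three rational lines through $g$ cyclically. So this tangent is not rational, and applying $s$ gives the same at the other rational points.

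Condition (i) of Proposition \ref{criterion} therefore holds at every point of the curve. Hence $B$ is algebraic, and by Lemma \ref{green} so is $M$. This completes the proof of Theorem \ref{simplethm}, and with it that of Theorem \ref{main}.

\medskip

We close by comparing this with the machine calculation. For $B\res E$, the curves $f=0$ and $h=0$ have degrees $4$ and $7$. They meet in $28$ points, each of which contributes one $4$-dimensional summand to $X_B$. So the $kE$-module $B^{\otimes3}$ is the sum of $2\cdot B$, seven permutation modules of dimension $4$, twenty-one tensor products of two $2$-dimensional modules, and $48\cdot kE$. These dimensions agree with the decomposition over $\GF(4)$ reported in \cite[Section 5]{craven}.

\end{document}
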